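\documentclass{article}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}_\alpha}
\newcommand{\Xr}{\mathcal{X}^{\mathrm{rad}}_\alpha}
\newcommand{\Xrn}{\mathcal{X}^{\mathrm{rad}}_{\alpha_n}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Classification of the positive standing waves\\
of the nonlinear Schr\"odinger equation on waveguides:\\
small exponents in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

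\begin{document}
\maketitle

\begin{abstract}
We classify the bounded positive solutions of $-\Delta w+w=w^{1+\alpha}$ on $\R^N\times\R$ which decay in the first $N$ variables, for every $N\ge1$ and every $\alpha$ below a threshold depending only on $N$. No symmetry, periodicity or energy bound is assumed. Up to translations, the solutions are the line soliton, the ground state of $\R^{N+1}$, and a single curve of periodic solutions which joins them and is parametrized by the period.

As a consequence, for these exponents we find all the positive normalized solutions on the waveguide $\R^N\times\T$. The energy has exactly one local minimizer for each mass, and the triviality threshold of Terracini, Tzvetkov and Visciglia is the threshold of linear stability. Finally, we show that some restriction on $\alpha$ is necessary: in high dimension and for $\alpha\ge 4/(N+3)$, the least energy solutions jump away from the line soliton before it loses stability.
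\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35J61, 35Q55; 35B08, 35A02, 35B32.}\\
{\footnotesize \textbf{Keywords}. Normalized solutions, waveguide manifolds, Dancer solutions, uniqueness, logarithmic Schr\"odinger equation.}

\section{Introduction}

Let $N\ge1$, $\T=\R/\Z$, and write $z=(x,y)$, with $x\in\R^N$. The standing waves of mass $\rho^2$ of the focusing nonlinear Schr\"odinger equation on $\R^N\times\T$ are the solutions $(\psi,\omega)\in H^1(\R^N\times\T)\times\R$ of
\begin{equation}\label{eq:norm}
-\Delta\psi+\omega\psi=|\psi|^\alpha\psi,\qquad \int_{\R^N\times\T}|\psi|^2=\rho^2 .
\end{equation}
They are the critical points of
\[
E(\psi)=\int_{\R^N\times\T}\Big(\frac12|\nabla\psi|^2-\frac{1}{2+\alpha}|\psi|^{2+\alpha}\Big)
\qquad\text{on}\qquad S_\rho=\{\psi\in H^1:\|\psi\|_2=\rho\}.
\]
Terracini, Tzvetkov and Visciglia \cite{TTV} studied this problem with an arbitrary compact manifold $M^k$ in place of $\T$. For $\alpha<4/(N+k)$ they proved that global minimizers exist for all masses, and that there is a threshold $\rho^*$ below which they do not depend on $y$, and above which they do. Pierotti, Verzini and Yu \cite{PVY} extended the analysis to local minimizers in the mass supercritical range, and Soave, Verzini and Villata \cite{SVV} to products with metric graphs. These results do not identify the threshold, nor the minimizers beyond it. As observed in \cite{PVY}, what happens at the threshold is a question about the bifurcation diagram of the equation.

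Our purpose is to determine this diagram. After scaling and unfolding the circle, a positive solution of \eqref{eq:norm} becomes a solution, of period $\sqrt\omega$ in $y$, of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta w+w=w^{1+\alpha}\quad\text{in }\R^N\times\R,\qquad 0<w\in L^\infty,\\
w(x,y)\to0\quad\text{as }|x|\to\infty,\text{ uniformly in }y .
\end{cases}
\end{equation}
Two solutions of \eqref{eq:main} are classical: the line soliton $U=U(|x|)$ and the ground state $Q=Q(|z|)$. They are the unique positive decaying solutions in $\R^N$ and in $\R^{N+1}$, up to translations \cite{GNN,Kwong}. Let $-\lambda_1$ be the only negative eigenvalue of $-\Delta_x+1-(1+\alpha)U^\alpha$ in $\R^N$, and set
\[
T_0:=2\pi/\sqrt{\lambda_1}.
\]
Dancer \cite{Dancer} discovered that periodic solutions bifurcate from $U$ at the period $T_0$. They play the role of the Delaunay surfaces in the theory of constant mean curvature, and they are the building blocks of the entire solutions constructed in \cite{DKPW,Malchiodi}. Since an embedded surface of constant mean curvature with two ends is a Delaunay surface \cite{KKS}, one expects every solution of \eqref{eq:main} other than $Q$ to be periodic, and the periodic solutions to form one curve.

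Let us recall what is known. We call \emph{least energy solution of period $T$} a positive solution which minimizes $\|w\|^2_{H^1}/\|w\|^2_{2+\alpha}$ on $\R^N\times(\R/T\Z)$. Berestycki and Wei \cite{BW} proved that it is unique and nondegenerate for large $T$, and conjectured that these solutions form a continuous family from the triviality threshold to infinity. Axial symmetry for \eqref{eq:main} is proved, under additional assumptions, in \cite{GMX,FMR}. For $N=1$, the bifurcation at $T_0$ is analyzed in \cite{Yamazaki,ABIK}, and Dolbeault, Esteban and Loss \cite{DEL} showed that no $y$-dependent solution has period $T\le T_0$. The result closest to ours is the very recent preprint \cite{cubic}, which classifies the solutions of \eqref{eq:main} when $N=1$ and $\alpha=2$. We know of no classification for any other exponent, or for any $N\ge2$.

Our main result is the following.

\begin{theorem}\label{thm:main}
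For every $N\ge1$ there exists $\alpha_0=\alpha_0(N)>0$ such that, if $0<\alpha<\alpha_0$, the following holds.
\begin{enumerate}
\item\label{part1} Up to translations, every solution of \eqref{eq:main} is either $U$, or $Q$, or a solution which is radial in $x$, and even, periodic and nonconstant in $y$.
\item\label{part2} A solution with least period $T$ exists if and only if $T>T_0$. Up to translations it is unique. If $W_T$ denotes the one with a maximum at the origin, then $T\mapsto W_T$ is a $C^1$ curve, and $W_T$ tends locally uniformly to $U$ as $T\downarrow T_0$, and to $Q$ as $T\to\infty$.
\item\label{part3} For $T>T_0$, up to translations, $W_T$ is the only least energy solution of period $T$, and the only positive solution of Morse index one on $\R^N\times(\R/T\Z)$. The kernel of its linearization is spanned by its $N+1$ partial derivatives.
\end{enumerate}
\end{theorem}

This proves the conjecture of \cite{BW} for $\alpha<\alpha_0$, in every dimension. It also solves problem \eqref{eq:norm} completely in the class of positive solutions. We set
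\[
\rho_{\mathrm{lin}}:=\|U\|_{L^2(\R^N)}\,T_0^{\frac2\alpha-\frac N2},
\]
which is the $L^2$-norm at which the line soliton on $\R^N\times\T$ loses stability.

\begin{theorem}\label{thm:norm}
Let $N\ge1$ and $0<\alpha<\alpha_0(N)$. Then, for every $\rho>0$:
\begin{enumerate}
\item Up to translations, the positive solutions of \eqref{eq:norm} are one line soliton, and exactly one solution of least period $1/j$ for each integer $j\ge1$ such that $j^{\frac2\alpha-\frac N2}\rho_{\mathrm{lin}}<\rho$.
\item Up to translations and phase shifts, $E$ has exactly one local minimizer on $S_\rho$, which is the global one. It is the line soliton if $\rho\le\rho_{\mathrm{lin}}$, and the solution of least period $1$ if $\rho>\rho_{\mathrm{lin}}$. In particular $\rho^*=\rho_{\mathrm{lin}}$.
\end{enumerate}
\end{theorem}

Unlike the classification of Delaunay surfaces, Theorem \ref{thm:main} does not hold in the whole Sobolev subcritical range.

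\begin{theorem}\label{thm:jump}
There exists $N_0$ such that, if
\[
N\ge N_0\qquad\text{and}\qquad\frac{4}{N+3}\le\alpha<\frac{4}{N-1},
\]
then there is $T_*<T_0$ such that $U$ is a least energy solution of period $T$ if and only if $T\le T_*$. For $T=T_*$ there is also a least energy solution which depends on $y$.
\end{theorem}

\begin{remark}
The number $\alpha_0(N)$ is obtained by compactness and is not explicit. It does not depend on the solution, on its period or on its mass. Theorem \ref{thm:jump} gives $\alpha_0(N)\le4/(N+3)$ for large $N$. We do not obtain a classification for larger exponents, and in particular in the mass supercritical range considered in \cite{PVY}.
\end{remark}

\begin{remark}
It is stated in \cite{BW} that $T_*=T_0$ for all subcritical exponents. The argument given there yields $T_*\le T_0$. By Theorems \ref{thm:main} and \ref{thm:jump}, equality is true for small $\alpha$ and false in general. Thus the coexistence of trivial and nontrivial minimizers at the threshold does depend on $\alpha$, as was suggested for the normalized problem in \cite{PVY}, on the basis of \cite{DST}.
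\end{remark}

\begin{remark}
On $\R^N\times\T$ the Cauchy problem is globally well posed for $\alpha<4/(N+1)$, and the set of global minimizers is stable \cite{TTV}. By Theorem \ref{thm:norm}, for $\alpha<\alpha_0$ this set is a single orbit, so that the minimizer is orbitally stable for every mass.
\end{remark}

\begin{remark}[On the proofs]
As $\alpha\to0$, a rescaling turns \eqref{eq:main} into the logarithmic equation $-\Delta u=u\log u$, which has Gaussian and product solutions \cite{BM}. For ground states this limit was studied in \cite{WZ}. We show that the limit of \emph{any} sequence of radial solutions is a product, by combining a matrix estimate of Li--Yau--Hamilton type \cite{LY,Hamilton} with a virial identity. This alone does not give a classification, because the limit family degenerates at both of its ends. Near the line soliton we use $u_{yy}$ as a test function. Near the ground state a solution is a chain of distant bumps, as in the gluing construction of \cite{Malchiodi}. There we compare each gap with the periodic solution of the same length, and use the conservation of the Hamiltonian to prove that all gaps are equal. No asymptotic expansion of the interaction is needed, and this is what makes the argument uniform in $\alpha$.
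\end{remark}

The paper is organized in the following way. Section \ref{sec:prelim} contains the a priori estimates and the study of the logarithmic limit. Part \ref{part1} of Theorem \ref{thm:main} is proved in Sections \ref{sec:large} and \ref{sec:small}, and parts \ref{part2} and \ref{part3} in Section \ref{sec:curve}. Sections \ref{sec:norm} and \ref{sec:jump} deal with Theorems \ref{thm:norm} and \ref{thm:jump}.

\section{Preliminary results}\label{sec:prelim}

Up to Section \ref{sec:norm} we assume $\alpha<1/(N+1)$ and work with $u(z)=w(z/\sqrt\alpha)$, which solves
\begin{equation}\label{eq:u}
\Delta u=f(u),\qquad f(s):=\frac{s-s^{1+\alpha}}{\alpha},\qquad F(s):=\int_0^sf .
\end{equation}
We denote by $\X$ the set of rescaled solutions of \eqref{eq:main}. We denote by $\Xr$ the subset of those which are radial in $x$, with negative radial derivative for $x\neq0$. ``Radial'' always refers to $x$, and means even if $N=1$. The symbol $U$ is also used for the rescaled line soliton.

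The function $f'(s)=f(s)/s-s^\alpha$ is decreasing, and $f(s)\to-s\log s$ as $\alpha\to0$. In particular:
\begin{equation}\label{eq:large}
\text{for every $K>0$ there is $\eta_K\in(0,1)$ such that $f'\ge K$ on $(0,\eta_K]$, for all small $\alpha$.}
\end{equation}
The linearized operator $L_u=-\Delta+f'(u)$ satisfies $L_uu=-u^{1+\alpha}$. Hence, for compactly supported $\chi$,
\begin{equation}\label{eq:gs}
\langle L_u(\chi u),\chi u\rangle=\int\big(u^2|\nabla\chi|^2-u^{2+\alpha}\chi^2\big).
\end{equation}

For a fixed $u\in\X$, the Harnack inequality and Schauder estimates show that all the derivatives of $\log u$ of positive order are bounded. By comparison, $u$ decays exponentially in $x$, uniformly in $y$. The function
\[
\mathsf h:=\tfrac12|\nabla_xu|^2-\tfrac12u_y^2+F(u)\qquad\text{satisfies}\qquad\partial_y\mathsf h=\operatorname{div}_x(u_y\nabla_xu),
\]
so that the Hamiltonian, or \emph{flux},
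\[
H(u):=\int_{\R^N}\mathsf h(x,y)\,dx
\]
does not depend on $y$. A \emph{limit} of $u$ is a locally uniform limit of translates $u(\cdot,\cdot+y_n)$. A nonzero limit belongs to $\X$ and has the same flux, and a limit of a limit is a limit.

The first lemma follows the moving plane and balancing arguments of \cite{GMX,FMR}.

\begin{lemma}\label{lem:sym}
Let $u\in\X$. Up to a translation in $x$, some nonzero limit of $u$ belongs to $\Xr$. If $u$ is periodic in $y$, or if $H(u)\ne0$, the same is true of $u$ itself.
\end{lemma}
\begin{proof}
Fix a unit vector $e\in\R^N$. Let $u^\lambda$ be the reflection of $u$ across $\{x\cdot e=\lambda\}$, and let $\Sigma_\lambda=\{x\cdot e>\lambda\}$. Choose $\eta>0$ with $f'(\eta)>0$. By the maximum principle, if $u\le u^\lambda$ in $\Sigma_\lambda\cap\{u\ge\eta\}$, then $u\le u^\lambda$ in $\Sigma_\lambda$. This is the case for large $\lambda$. Let $\lambda(e)$ be the infimum of the $\lambda$ such that $u\le u^\mu$ in $\Sigma_\mu$ for all $\mu\ge\lambda$. It is finite because $u$ decays in $x$.

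There are $\lambda_n\to\lambda(e)$ and $z_n=(x_n,y_n)\in\Sigma_{\lambda_n}$ with $u(z_n)\ge\eta$ and $u(z_n)>u^{\lambda_n}(z_n)$. The $x_n$ are bounded. Translating by $y_n$, we obtain a nonzero limit $v$ such that $v^{\lambda(e)}-v\ge0$ in $\Sigma_{\lambda(e)}$, and this difference has either an interior zero or a boundary point with vanishing normal derivative. By the strong maximum principle and Hopf's lemma, $v$ is symmetric about $\{x\cdot e=\lambda(e)\}$. Moreover, if $\lambda(e)=x_0\cdot e$ for some $x_0$ and all $e$, then $u(\cdot+x_0,\cdot)\in\Xr$.

Applying this successively to the $N$ coordinate directions, we find a nonzero limit $\tilde u$ which is invariant under some map $x\mapsto2x_0-x$. Its own limits have the same invariance and are not periodic in any $x$-direction. Therefore, for $\tilde u$, we have $\lambda(e)=x_0\cdot e$ for all $e$. This proves the first claim. It also settles the periodic case, in which all limits are translates.

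Finally, $\frac{d}{dy}\int x\,\mathsf h\,dx=-\int u_y\nabla_xu\,dx$, and the right hand side is constant by \eqref{eq:u}. So $\int x\,\mathsf h\,dx$ is affine and bounded in $y$, hence equal to a constant $b\in\R^N$. Computing it on $v$ gives $b\cdot e=\lambda(e)H(u)$. If $H(u)\neq0$ we take $x_0=b/H(u)$.
\end{proof}

From now on, unless otherwise stated, $C$ and $c$ are positive constants which depend only on $N$ and on auxiliary parameters such as $K$.

\begin{lemma}\label{lem:apriori}
If $\alpha$ is small and $u\in\Xr$, then $1\le\sup u\le e^{N+1}$, and
\begin{equation}\label{eq:apriori}
D^2\log u\ge-\tfrac12(\sup u)^\alpha I,\qquad|\nabla\log u|^2\le N+1-\log u,\qquad u\le Ce^{-2|x|}.
\end{equation}
\end{lemma}
\begin{proof}
The bound $\sup u\ge1$ follows from the maximum principle. Let $\xi=\log u$ and $\Theta=(\sup u)^\alpha$. We have $\Delta\xi+|\nabla\xi|^2+(e^{\alpha\xi}-1)/\alpha=0$. Differentiating twice in a direction $e\in\R^{N+1}$, $|e|=1$,
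\[
\Delta\xi_{ee}+2\nabla\xi\cdot\nabla\xi_{ee}+2|\nabla\xi_e|^2+u^\alpha\xi_{ee}+\alpha u^\alpha\xi_e^2=0 .
\]
Suppose $\inf\xi_{ee}=-m<0$. Since $\xi_{ee}$ is bounded, there are points along which $\xi_{ee}\to-m$, $\nabla\xi_{ee}\to0$ and $\liminf\Delta\xi_{ee}\ge0$. We get $2m^2\le\Theta m$, which is the first inequality in \eqref{eq:apriori}. Taking the trace,
\[
|\nabla\xi|^2+\frac{u^\alpha-1}{\alpha}\le\frac{N+1}{2}\,\Theta .
\]
Hence $\Theta\le(1-(N+1)\alpha/2)^{-1}\le2$, and $\sup u\le e^{N+1}$. The second inequality follows, because $(u^\alpha-1)/\alpha\ge\log u$.

By comparison with $e^{-2|x|}$, the third inequality follows if $u\le\eta_4$ for $|x|\ge R$, for some $R$ and all small $\alpha$. If this fails, there are $\alpha_n\to0$ and $u_n\in\Xrn$ with $u_n(r_ne_1,y_n)>\eta_4$ and $r_n\to\infty$. In $\{x_1>0\}$ the function $-\partial_{x_1}u_n$ is a positive solution of the linearized equation, so \eqref{eq:gs} is nonnegative for $\chi$ supported there. Translating by $(r_ne_1,y_n)$, we obtain in the limit a bounded positive function $u$ with $\int u^2\chi^2\le\int u^2|\nabla\chi|^2$ for all compactly supported $\chi$. By approximation this holds for $\chi=e^{-|z|/2}$, which is absurd.
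\end{proof}

These bounds and the equation also give $|D^2u|\le Cu(1+|\log u|)$. Consequently, if $\alpha_n\to0$ and $u_n\in\Xrn$, a subsequence converges in $C^2_{loc}$ either to $0$ or to a positive solution of $-\Delta u=u\log u$. The fluxes converge as well, by dominated convergence. To describe the limits, set
\[
G(x):=e^{\frac N2-\frac{|x|^2}{4}},\qquad\Gamma(z):=e^{\frac{N+1}{2}-\frac{|z|^2}{4}} .
\]
The equation
\begin{equation}\label{eq:h}
h''+h\log h=0\qquad\text{has the first integral}\qquad\mathsf e=\tfrac14h^2-\tfrac12h^2\log h-\tfrac12h'^2 .
\end{equation}
Its positive solutions on $\R$ are $h\equiv1$ ($\mathsf e=\frac14$), the nonconstant periodic ones ($0<\mathsf e<\frac14$), and the translates of $e^{1/2-y^2/4}$ ($\mathsf e=0$). The product $G(x)h(y)$ solves the logarithmic equation, and its flux is $\|G\|_2^2\,\mathsf e$.

\begin{lemma}\label{lem:limit}
Let $\alpha_n\to0$, $u_n\in\Xrn$, and $u_n\to u\not\equiv0$. Then $u=G(x)h(y)$, where $h$ is a positive solution of \eqref{eq:h}.
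\end{lemma}
\begin{proof}
The function $u$ is radial and satisfies \eqref{eq:apriori} with $\alpha=0$. Let
\[
\Pi(y):=\int_{\R^N}\Big(x\cdot\nabla_xu+\frac N2u\Big)u_y\,dx .
\]
Using $u_{yy}=-\Delta_xu-u\log u$ and integrating by parts,
\[
\Pi'(y)=\int_{\R^N}\Big(|\nabla_xu|^2-\frac N4u^2\Big)dx=-\frac12\int_{\R^N}u^2\Big(\Delta_x\log u+\frac N2\Big)dx\le0 .
\]
If $\Pi$ is constant, then $D^2_x\log u=-\frac12I$, because $D_x^2\log u\ge-\frac12I$. By radial symmetry $u=G(x)h(y)$, and then $\Pi\equiv0$.

In general $\Pi$ is bounded and monotone, so it has limits at $\pm\infty$. Take a limit of translates of $u$ with $y_n\to\pm\infty$. Either it vanishes, or it satisfies the same bounds as $u$ and its function $\Pi$ is constant, hence zero. Thus $\Pi(\pm\infty)=0$, so that $\Pi\equiv0$ and $u$ is a product.
\end{proof}

The linearization at $Gh$ is $L_x+L_h$, where
\[
L_x=-\Delta_x+\tfrac14|x|^2-\tfrac N2,\qquad L_h=-\partial_y^2-\log h-1 .
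\]
On radial functions $L_x$ has the simple eigenvalues $0,2,4,\dots$, with ground state $G$. Since $L_hh=-h$, we have $L_h\ge-1$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item\label{lin1} Let $h$ be constant or periodic. If $\phi$ is radial, $|\phi|\le Ce^{|y|/2}$ and $(L_x+L_h)\phi=0$, then $\phi=G(x)\varphi(y)$ with $L_h\varphi=0$.
\item\label{lin2} Let $h$ be even and nonconstant, with least period $2\ell$. Then $L_h\varphi=0$ has no nonzero even solution of period $2\ell$.
\item\label{lin3} Let $\phi$ be a radial solution of the equation linearized at $\Gamma$, whose $L^2$ norm on $\R^N\times(-t,t)$ grows at most exponentially in $t$. If $\phi_y(0)=0$, then $\phi\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lin1}. The coefficient $\varphi_i(y)$ of $\phi$ along the eigenfunction of $L_x$ with eigenvalue $2i$ solves $(L_h+2i)\varphi_i=0$. For $i\ge1$ we have $L_h+2i\ge1$. Testing with $\chi^2\varphi_i$, where $\chi=e^{-3|y|/4}$, gives $\int\chi^2\varphi_i^2\le\frac9{16}\int\chi^2\varphi_i^2$. Hence $\varphi_i=0$.

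\ref{lin2}. This is a statement on the period function, of the kind treated in \cite{Chicone}; we give a direct proof. Let $\zeta=\log h$, so that $\zeta''+\zeta'^2+\zeta=0$ and $\zeta'^2=\frac12-\zeta-2\mathsf e\,h^{-2}$. Then
\[
L_h(h\zeta)=h\big(\zeta-\tfrac12+2\mathsf e\,h^{-2}\big),\qquad L_h(h^{-1})=-2h^{-1}+4\mathsf e\,h^{-3},
\]
and therefore
\[
L_h\big(h\zeta-\mathsf e\,h^{-1}\big)=h\,\Psi(\zeta),\qquad\Psi(s):=s-\tfrac12+4\mathsf e\,e^{-2s}-4\mathsf e^2e^{-4s}.
\]
Since $\Psi'(s)=(1-4\mathsf e\,e^{-2s})^2$, the function $\Psi(\zeta)$ is strictly monotone on $[0,\ell]$. A nonzero even periodic solution $\varphi$ is orthogonal to $h=-L_hh$ and to $h\Psi(\zeta)$. By Sturm separation with the solution $h'$, it has exactly one zero $y_0$ in $(0,\ell)$. Then $\varphi h\,(\Psi(\zeta)-\Psi(\zeta(y_0)))$ has one sign and zero integral, a contradiction.

\ref{lin3}. The operator is $-\Delta+\frac14|z|^2-\frac{N+1}{2}-1$. Pairing $\phi$ with the Hermite functions, we see that it is a combination of the functions $z_i\Gamma$. By radial symmetry $\phi$ is a multiple of $y\Gamma$, and the claim follows.
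\end{proof}

\section{Proof of Theorem \ref{thm:main}, part \ref{part1}: flux bounded away from zero}\label{sec:large}

For $0<\ell<\infty$, let $\cP_\ell$ be the set of $u\in\Xr$ which are even and $2\ell$-periodic in $y$, and such that $u(0,\cdot)$ is strictly decreasing on $[0,\ell]$.

\begin{proposition}\label{prop:large}
Let $\alpha_n\to0$, $u_n\in\Xrn$ and $H(u_n)\to H_*>0$. For large $n$, either $u_n$ does not depend on $y$, or a translate of $u_n$ belongs to some $\cP_{\ell_n}$. In the second case, along a subsequence, these translates converge to $Gh$, and one of the following holds:
\begin{itemize}
\item[(a)] $h$ is nonconstant and periodic, and $2\ell_n$ tends to its least period;
\item[(b)] $h\equiv1$, $\ell_n\to\pi$, and $\partial_yu_n/\|\partial_yu_n\|_\infty$ tends in $C^1_{loc}$ to a nonzero multiple of $G(x)\sin y$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $H_*>0$, every convergent sequence of translates of $u_n$ tends to some $Gh$ with $h$ constant or periodic. By \eqref{eq:large} and \eqref{eq:apriori}, there is $R$ such that $f'(u_n)\ge1$ for $|x|\ge R$.

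\emph{Step 1: for large $n$, if $\partial_yu_n(0,t)=0$ then $u_n$ is even about $y=t$.} Suppose not, and translate so that $t=0$. Let $\tilde u_n(x,y)=u_n(x,-y)$. Then $d_n=u_n-\tilde u_n\not\equiv0$ solves $\Delta d_n=V_nd_n$, where $V_n$ is a difference quotient of $f$, and
\begin{equation}\label{eq:cauchy}
d_n(0,0)=\partial_yd_n(0,0)=0 .
\end{equation}
The function $|d_n|/\cosh(y/2)$ attains its maximum at a point $(x_n,y_n)$, with $y_n\ge0$. Since $V_n\ge1$ for $|x|\ge R$, we have $|x_n|\le R$. Along a subsequence, the translates of $u_n$ and $\tilde u_n$ by $y_n$ converge to $Gh$ and $G\tilde h$. Moreover
\[
\phi_n:=\frac{d_n(\cdot,\cdot+y_n)}{d_n(x_n,y_n)}\to\phi\not\equiv0\quad\text{in }C^1_{loc},\qquad|\phi_n|\le\frac{\cosh((y+y_n)/2)}{\cosh(y_n/2)}\le e^{|y|/2},
\]
and $G(h-\tilde h)$ is a multiple of $\phi$.

If $y_n\to\bar y<\infty$, then $h$ and $\tilde h$ have the same Cauchy data at $-\bar y$, by \eqref{eq:cauchy}, so they coincide. By Lemma \ref{lem:linear}, $\phi=G\varphi$ with $L_h\varphi=0$. Again by \eqref{eq:cauchy}, $\varphi$ has zero Cauchy data at $-\bar y$, a contradiction.

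If $y_n\to\infty$, then $|\phi|\le e^{y/2}$. The difference of the periodic functions $h$ and $\tilde h$ tends to zero at $-\infty$, so they coincide. As before $\phi=G\varphi$, and now $\varphi$ and $\varphi'$ tend to zero at $-\infty$. The operator $L_h$ has a nonzero periodic solution, namely $h'$, or $\sin y$ if $h\equiv1$. Its Wronskian with $\varphi$ vanishes, so $\varphi$ is periodic, hence zero. This is again a contradiction.

\emph{Step 2: conclusion.} Let $\eps_n=\|\partial_yu_n\|_\infty>0$. By the maximum principle, $\eps_n$ is the supremum of $|\partial_yu_n|$ on $\{|x|\le R\}$. After a translation, $u_n\to Gh$ and $\partial_yu_n/\eps_n\to G\varphi$ in $C^1_{loc}$, where $\varphi\not\equiv0$ and $L_h\varphi=0$. By Sturm separation, $\varphi$ has infinitely many zeros, all simple. Choose two consecutive zeros between which $\varphi<0$. They are limits of two consecutive zeros of $\partial_yu_n(0,\cdot)$, which we may place at $0$ and $\ell_n$. By Step 1, $u_n$ is even about both, so $u_n\in\cP_{\ell_n}$. Finally $h'(0)=\varphi(0)=0$, so that $\varphi$ is a multiple of $h'$, or of $\sin y$ if $h\equiv1$. This gives (a) or (b).
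\end{proof}

\section{Proof of Theorem \ref{thm:main}, part \ref{part1}: small flux, and conclusion}\label{sec:small}

A solution with small flux is a chain of bumps. We locate them by the set
\[
Y(u):=\{t\in\R:\ u_y(0,t)=0,\ u(0,t)\ge1\}.
\]

\begin{lemma}\label{lem:chain}
Let $\alpha_n\to0$, $u_n\in\Xrn$ and $H(u_n)\to0$. Then $Y(u_n)\neq\emptyset$ for large $n$, the minimal distance between its points tends to infinity, and $u_n(\cdot,\cdot+t_n)\to\Gamma$ for any choice of $t_n\in Y(u_n)$. For every $K$ there is $R$ such that, for large $n$, $f'(u_n)\ge K$ outside the balls $B_R((0,t))$, $t\in Y(u_n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:limit}, every convergent sequence of translates tends to $0$ or to a translate of $\Gamma$. The only critical point of $\Gamma(0,\cdot)$ is a nondegenerate maximum, of height larger than $1$. So, if $u_n(z_n)\ge\eta_K$, then $z_n$ lies within a distance depending only on $K$ from a point $(0,t_n)$ with $t_n\in Y(u_n)$. All the claims follow, recalling that $\sup u_n\ge1$.
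\end{proof}

Let $u_\infty$ be the rescaled ground state $Q$. For $\ell<\infty$, let $u_\ell\in\Xr$ be a rescaled least energy solution of period $2\ell$, even in $y$ and nonincreasing for $0<y<\ell$. It exists by symmetrization (see \cite{BW}), and it has Morse index one. We write $H_\ell=H(u_\ell)$, so that $H_\infty=0$.

If $\alpha_n\to0$ and $\ell_n\to\infty$, then $u_{\ell_n}\to\Gamma$. Indeed, by monotonicity the only other possible limit is $G$, and in that case \eqref{eq:gs} would provide two negative directions with disjoint supports. Hence $H_{\ell_n}\to0$, Lemma \ref{lem:chain} applies to $u_{\ell_n}$, and
\[
Y(u_\ell)=2\ell\Z,\qquad u_\ell\in\cP_\ell\qquad\text{for $\alpha$ small and $\ell$ large.}
\]

We use the norms $\|d\|_t:=\|d\|_{L^2(\R^N\times(t-1,t+1))}$. Let $d\in H^1$ solve $\Delta d=Vd$ in $\R^N\times(t-2,t+2)$. Testing with $\chi^2d$, where $\chi(y)$ is piecewise linear, equals $1$ for $|y-t|\le1$ and vanishes for $|y-t|\ge2$, we find
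\begin{equation}\label{eq:cacc}
\int\chi^2\big(|\nabla d|^2+Vd^2\big)\le\|d\|_{t-1}^2+\|d\|_{t+1}^2 .
\end{equation}
In particular, if $V\ge-C$ everywhere and $V\ge K$ outside a set $B$, then
\begin{equation}\label{eq:cacc2}
K\|d\|_t^2\le\|d\|_{t-1}^2+\|d\|_{t+1}^2+(K+C)\int_{B\cap\{|y-t|<2\}}d^2 .
\end{equation}

Let $u_n$ be as in Lemma \ref{lem:chain}. We call \emph{gap} a connected component $J$ of $\R\setminus Y(u_n)$, and we denote its length by $2\ell(J)\le\infty$. Let $v_J$ be the translate of $u_{\ell(J)}$ which has a bump at each endpoint of $J$. We set $d_J=u_n-v_J$, and
\[
D_n:=\sup_J\ \sup_{t\in J}\|d_J\|_t,\qquad\mu_n(r):=\sup_{J,J'}\|u_{\ell(J)}-u_{\ell(J')}\|_{L^2(\{|y|<r\})}.
\]

\begin{lemma}\label{lem:compare}
It is impossible that $D_n>0$ for all $n$ and $\mu_n(r)/D_n\to0$ for every $r$.
\end{lemma}
\begin{proof}
Assume the contrary, and choose $J$ and $t\in J$ with $\|d_J\|_t\ge D_n/2$. Near an endpoint which $J$ shares with $J'$, the difference $d_J-d_{J'}$ is a translate of $u_{\ell(J')}-u_{\ell(J)}$. Hence $\|d_J\|_s\le(1+o(1))D_n$ for all $s$ within any fixed distance from $J$.

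In that region $d_J$ solves $\Delta d=Vd$, where $V$ is a difference quotient of $f$. By Lemma \ref{lem:chain}, $V\ge100$ outside the balls of some radius $R$ around the bumps at the endpoints of $J$. By \eqref{eq:cacc2}, the $L^2$ norm of $d_J$ in one of these balls is at least $cD_n$. We center at that bump. Then a subsequence of $d_J/D_n$ converges in $C^1_{loc}$ to a nonzero radial solution $\phi$ of the equation linearized at $\Gamma$, with $\|\phi\|_s\le1$ for all $s$. By the definition of $Y$ we have $\phi_y(0)=0$. This contradicts Lemma \ref{lem:linear}, part \ref{lin3}.
\end{proof}

The next lemma shows that, near a bump, $u_\ell$ varies much more slowly than $\sqrt{H_\ell}$.

\begin{lemma}\label{lem:family}
There is $C_0$ such that, if $\alpha$ is small, $\ell$ is large and $\ell<\ell'\le\infty$, then $H_\ell>0$ and
\begin{gather}
\int_{\{|y-\ell|<2\}}\big(u_\ell^2+(\partial_yu_\ell)^2\big)\le e^{C_0\ell}H_\ell,\label{eq:neck}\\
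\|u_\ell-u_{\ell'}\|_{L^2(\{|y|<\ell/2\})}\le e^{-\ell}\big(\sqrt{H_\ell}-\sqrt{H_{\ell'}}\big).\label{eq:slow}
\end{gather}
\end{lemma}
\begin{proof}
We write $u=u_\ell$, $L=L_u$ and $\Omega=\R^N\times(0,\ell)$.

\emph{Step 1: proof of \eqref{eq:neck}.} Let $m(y)=\int u^2\,dx$. On $\{y=\ell\}$ we have $u_y=0$ and $u\le\eta_2$, so that $u^2\le F(u)\le uf(u)$. Therefore
\begin{equation}\label{eq:Hneck}
0<m(\ell)\le H_\ell\le\int_{\{y=\ell\}}\big(|\nabla_xu|^2+uf(u)\big)=\int_{\{y=\ell\}}u\,u_{yy}.
\end{equation}
Let $\kappa=1+|\log m|$. Where $u\ge e^{-\kappa}$ we have $|\log u|\le C\kappa$. Elsewhere $u^2|\log u|\le Ce^{-\kappa}u^{1/2}\le Cm\,e^{-|x|}$. By \eqref{eq:apriori}, it follows that $\int u_y^2\,dx\le Cm\kappa$, and so $|m'|\le Cm\sqrt\kappa$. Thus $\sqrt\kappa$ is Lipschitz continuous, and $\kappa(0)\le C$. For $|y|\le2\ell$ we conclude that $|m'|\le C\ell\,m$ and $\int u_y^2\,dx\le C\ell^2m$. Together with \eqref{eq:Hneck}, this gives \eqref{eq:neck}.

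\emph{Step 2: $\ell\mapsto u_\ell$ is of class $C^1$.} Consider $L$ on radial functions in $\Omega$, with Neumann conditions. As $\alpha\to0$ and $\ell\to\infty$, its potential converges locally and is large outside a ball, by Lemma \ref{lem:chain}. So its lowest eigenvalues converge to those of the linearization at $\Gamma$ on even radial functions, which are $-1,1,\dots$ In particular $L$ is invertible.

We rescale $y$ to fix the interval, and apply the implicit function theorem in $H^2$, with the nonlinearity $u_+^{1+\alpha}$. This gives a $C^1$ curve of even radial periodic solutions through $u_\ell$. They are positive, they belong to $\Xr$ by Lemma \ref{lem:sym}, and for half-periods $s$ close to $\ell$ they have small flux and $Y=2s\Z$. For such solutions all gaps are equal, so that $\mu_n\equiv0$. By Lemma \ref{lem:compare} they coincide with $u_s$.

The derivative $\phi=\partial_\ell u_\ell\in H^2(\Omega)$, taken at fixed $(x,y)$, satisfies
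\[
L\phi=0,\qquad\phi_y=0\ \text{ on }\{y=0\},\qquad\phi_y=-u_{yy}\ \text{ on }\{y=\ell\}.
\]
Let $q(\cdot,\cdot)$ be the bilinear form of $L$ on $\Omega$. Differentiating the flux gives $\dot H_\ell=\int(\phi u_{yy}-u_y\phi_y)\,dx$ for every $y$. Taking $y=\ell$,
\begin{equation}\label{eq:Hdot}
-\dot H_\ell=\int_{\{y=\ell\}}\phi\,\phi_y=q(\phi,\phi).
\end{equation}

\emph{Step 3: for each $\Lambda>0$, if $\alpha$ is small and $\ell$ is large, then}
\begin{equation}\label{eq:phidecay}
\|\phi\|_t\le Ce^{-\Lambda(\ell-|t|)}\|\phi\|_{L^2(\Omega)}\qquad\text{for }|t|\le\ell-1 .
\end{equation}
Here $\phi$ is extended evenly. Let $t_0$ maximize $e^{-\Lambda|t|}\|\phi\|_t$ on $\{|t|\le\ell-1\}$. If $|t_0|\ge\ell-2$, then \eqref{eq:phidecay} holds. Otherwise we apply \eqref{eq:cacc2} with $K=4e^{2\Lambda}$, and we find that $|t_0|\le R+2$ and $\|\phi\|_{t_0}\le C\|\phi\|_{L^2(B_R)}$. If this happened along a sequence $\alpha_n\to0$, $\ell_n\to\infty$, then $\phi/\|\phi\|_{t_0}$ would converge to a nonzero even solution of the equation linearized at $\Gamma$, with exponential growth. This is excluded by Lemma \ref{lem:linear}, part \ref{lin3}.

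\emph{Step 4: proof of \eqref{eq:slow}.} Let $\|\phi\|_*^2=\int_\Omega(|\nabla\phi|^2+\max\{f'(u),1\}\phi^2)$. Since $f'(u)\ge1$ outside a fixed ball, \eqref{eq:Hdot} and \eqref{eq:phidecay} give $-\dot H_\ell\ge\frac12\|\phi\|_*^2$.

Let $\chi=(y-\ell+1)_+$. On its support $1\le f'(u)\le f(u)/u$. Testing \eqref{eq:u} with $\chi^2u$ and using \eqref{eq:neck}, we get $\|\chi u\|_*^2\le\int_\Omega\chi'^2u^2\le e^{C_0\ell}H_\ell$. By \eqref{eq:Hneck},
\[
H_\ell\le\int_{\{y=\ell\}}u\,u_{yy}=-q(\phi,\chi u)\le\|\phi\|_*\|\chi u\|_*,\qquad\text{whence}\qquad H_\ell\le2e^{C_0\ell}(-\dot H_\ell).
\]
We now use \eqref{eq:phidecay} with $\Lambda=C_0+4$:
\[
\|\phi\|_{L^2(\{|y|<\ell/2\})}\le Ce^{-\Lambda\ell/2}\sqrt{-\dot H_\ell}\le Ce^{-2\ell}\,\frac{-\dot H_\ell}{\sqrt{H_\ell}}\le-e^{-\ell}\frac{d}{d\ell}\sqrt{H_\ell}.
\]
Integration gives \eqref{eq:slow} for finite $\ell'$. For fixed $\alpha$ and $\ell'\to\infty$, any limit of $u_{\ell'}$ has a maximum at the origin and satisfies $f'(u)\ge1$ outside a ball. So it decays in all directions, and it equals $u_\infty$ by \cite{GNN,Kwong}. This gives the case $\ell'=\infty$.
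\end{proof}

\begin{proposition}\label{prop:small}
Let $\alpha_n\to0$, $u_n\in\Xrn$ and $H(u_n)\to0$. For large $n$, $u_n$ is a translate of $u_{\ell_n}$, for some $\ell_n\le\infty$, and $\ell_n\to\infty$.
\end{proposition}
\begin{proof}
Let $\overline H$ and $\underline H$ be the supremum and the infimum of $H_{\ell(J)}$ over all gaps, and let $\sigma=\overline H^{1/2}-\underline H^{1/2}$. By \eqref{eq:slow}, $\mu_n(r)\le o(1)\sigma$ for every $r$. Lemma \ref{lem:compare} then implies that, for large $n$,
\begin{equation}\label{eq:Dsigma}
D_n\le\sigma/10 .
\end{equation}
We claim that, for large $n$ and every gap $J$,
\begin{equation}\label{eq:fluxdiff}
|H(u_n)-H_{\ell(J)}|\le\sqrt{H_{\ell(J)}}\,D_n+D_n^2 .
\end{equation}
If $J$ is unbounded, then $u_n$ decays exponentially along $J$, and both fluxes vanish. Otherwise let $t$ be the midpoint of $J$, and write $\ell=\ell(J)$, $v=v_J$, $d=d_J$, $\Delta d=Vd$. For every $y$,
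\[
H(u_n)-H_\ell=\int_{\R^N}\Big(d\,v_{yy}-v_yd_y+\tfrac12|\nabla_xd|^2-\tfrac12d_y^2+F(u_n)-F(v)-f(v)d\Big)dx .
\]
For $|y-t|<2$ both solutions take values in the range where $F$ is convex. Hence $0\le F(u_n)-F(v)-f(v)d\le Vd^2$. We average over $|y-t|<1$, apply \eqref{eq:cacc} to $d$ and to $v_y$, and use \eqref{eq:neck}. The result is
\[
|H(u_n)-H_\ell|\le C\big(e^{C_0\ell/2}\sqrt{H_\ell}\,\delta+\delta^2\big),\qquad\delta:=\max_{|s-t|\le1}\|d\|_s .
\]
Now we take $K=2e^{2C_0}$ in Lemma \ref{lem:chain}. By \eqref{eq:cacc2}, $\|d\|_s\le e^{-C_0}\max_\pm\|d\|_{s\pm1}$ whenever $s\in J$ has distance at least $R+2$ from $\partial J$. Iterating, $\delta\le Ce^{-C_0\ell}D_n$. This proves \eqref{eq:fluxdiff}.

Since $\sigma\le\overline H^{1/2}$, from \eqref{eq:Dsigma} and \eqref{eq:fluxdiff} we obtain
\[
\sigma\,\overline H^{1/2}\le\overline H-\underline H\le2\big(\overline H^{1/2}D_n+D_n^2\big)\le\tfrac14\,\sigma\,\overline H^{1/2}.
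\]
Thus $\sigma=0$ and $D_n=0$. By unique continuation, $u_n=v_J$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{part1}]
Along any sequence with $\alpha_n\to0$ the fluxes are bounded, and by Lemma \ref{lem:limit} their limit points are nonnegative. So Propositions \ref{prop:large} and \ref{prop:small} give the following, for small $\alpha$:
\begin{equation}\label{eq:radclass}
\begin{minipage}{0.8\textwidth}
either $u\in\Xr$ is a translate of $u_\infty$, or $H(u)>0$ and $u$ is $U$ or a translate of an element of some $\cP_\ell$.
\end{minipage}
\end{equation}
By Lemma \ref{lem:sym}, it remains to show that a solution $w$ of \eqref{eq:main} with zero flux is a translate of $Q$. Here $\alpha$ is fixed, we use the original variables, and constants may depend on $w$.

Let $p=1+\alpha$, and let $\mathcal G$ be the Green function of $-\Delta+1$ in $\R^{N+1}$, so that $w=\mathcal G*w^p$. For every $t$ the flux of $w$ equals
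\begin{equation}\label{eq:green}
\iint_{\{y'<t<y\}}(-\partial_y\mathcal G)(z-z')\,w^p(z)w^p(z')\,dz\,dz'-\frac1{p+1}\int_{\{y=t\}}w^{p+1}.
\end{equation}
To see this, take the Fourier transform in $x$, with variable $k$, and let $\nu=\sqrt{1+|k|^2}$, so that $\widehat{\mathcal G}=e^{-\nu|y|}/(2\nu)$. At $y=t$ we have $\hat w=a+b$ and $\hat w_y=\nu(a-b)$, where $a$ and $b$ are the contributions of $\{y>t\}$ and $\{y<t\}$. The quadratic part of the flux is $2\int\nu^2\operatorname{Re}(a\bar b)\,dk$, which is the double integral in \eqref{eq:green}. Its kernel is positive.

Choose $\eps\in(0,1)$ with $(p+1-\eps)\sqrt{1-\eps}>2(1+\eps)$, and let
\[
A=\{y:\ \max_xw(x,y)\ge\eps^{1/\alpha}\}.
\]
Suppose that $\R\setminus A$ has a bounded component of large length $T$, with midpoint $t$. By the Harnack inequality at its two endpoints, the double integral in \eqref{eq:green} is at least $ce^{-(1+\eps)T}$. In the corresponding slab $\Delta w\ge(1-\eps)w$, so $w\le Ce^{-\sqrt{1-\eps}\,T/2}$ on $\{y=t\}$. Since $\int w^\eps dx\le C$, the last term in \eqref{eq:green} is $o(e^{-(1+\eps)T})$. Then the flux is positive, against our assumption. Hence the bounded components of $\R\setminus A$ have bounded length.

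If $A$ were unbounded, $w$ would have a limit whose set $A$ meets every interval of some fixed length. This property passes to further limits. Lemma \ref{lem:sym} would then produce a radial solution with zero flux which does not decay in $y$, contradicting \eqref{eq:radclass}. So $A$ is bounded and $w$ decays in all directions. By \cite{GNN,Kwong} it is a translate of $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, parts \ref{part2} and \ref{part3}}\label{sec:curve}

For $u\in\cP_\ell$, let $L$ be the operator $L_u$ restricted to radial, even, $2\ell$-periodic functions. Norms and integrals are taken over one period. The main point is a spectral gap which degenerates at the right rate near the line soliton.

\begin{proposition}\label{prop:gap}
If $\alpha$ is small, $\ell>0$, $u\in\cP_\ell$ and $\eps=\|u_y\|_\infty$, then
\[
\|u_{yy}\|_2\le C\eps\qquad\text{and}\qquad\operatorname{dist}(0,\operatorname{spec}L)\ge c\,\eps^2 .
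\]
\end{proposition}
\begin{proof}
It suffices to prove the estimates along a subsequence of any sequence with $\alpha_n\to0$ and convergent fluxes. We omit the index $n$. Either we are in case (a) or (b) of Proposition \ref{prop:large}, or $u=u_\ell$ with $\ell\to\infty$. In all cases $\eps$ is bounded, and the set $\{f'(u)<1\}$ has bounded measure in one period. Since $\int(|\nabla u_y|^2+f'(u)u_y^2)=0$, the first estimate follows.

The potentials converge locally and, for every $K$, are eventually larger than $K$ outside a compact set. Hence the eigenvalues $\mu_1<\mu_2\le\dots$ of $L$ converge to those of the limit operator, as does the first normalized eigenfunction $e_1$. When $\ell\to\infty$ the limit eigenvalues are $-1,1,\dots$ In case (a) they do not vanish, by Lemma \ref{lem:linear}, part \ref{lin2}, and because $L_h+2\ge1$. So only case (b) remains. There
\[
\mu_1\to-1,\qquad\mu_2\to0,\qquad\mu_3\to1,\qquad e_1\to G/\|G\|_2 .
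\]

Differentiating \eqref{eq:u} twice, we find $Lu_{yy}=g:=(1+\alpha)u^{\alpha-1}u_y^2$. Therefore
\begin{equation}\label{eq:uyy}
\langle Lu_{yy},u_{yy}\rangle=\frac{1-\alpha^2}{3}\int u^{\alpha-2}u_y^4\ge0 .
\end{equation}
We have $L(u^{3/4})\ge u^{3/4}\big(f(u)/(4u)-u^\alpha\big)$, which is positive for $|x|\ge R$, if $R$ is large. On $\{|x|=R\}$ we have $u\ge c$. By comparison $|u_y|\le C\eps u^{3/4}$, so that $g\le C\eps^2e^{-|x|}$. Hence $g/\eps^2$ converges in $L^2$ to a positive multiple of $G(x)\sin^2y$. The mean values of $\sin^2y$ and $\sin^4y$ are $\frac12$ and $\frac38$, and so
\[
\langle g,e_1\rangle^2=\big(\tfrac23+o(1)\big)\|g\|_2^2,\qquad\|g\|_2\ge c\,\eps^2 .
\]
Let $a$ be the component of $u_{yy}$ along the second eigenfunction. By \eqref{eq:uyy} and the spectral theorem,
\[
0\le\mu_2a^2+\frac{\langle g,e_1\rangle^2}{\mu_1}+\frac{\|g\|_2^2-\langle g,e_1\rangle^2}{\mu_3}=\mu_2a^2-\big(\tfrac13+o(1)\big)\|g\|_2^2 .
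\]
Since $|a|\le\|u_{yy}\|_2\le C\eps$, we conclude that $\mu_2\ge c\,\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{part2}]
We fix a small $\alpha$, set $\ell_0=\sqrt\alpha\,T_0/2$, and count the elements of $\cP_\ell$.

\emph{Small and large periods.} We have $\int u_{yy}^2\le C\int u_y^2$, because $f'(u)\ge-C$. By Wirtinger's inequality, $\cP_\ell=\emptyset$ for $\ell$ below a positive constant. For large $\ell$, Propositions \ref{prop:large} and \ref{prop:small} show that $\cP_\ell=\{u_\ell\}$.

\emph{Continuation.} By Proposition \ref{prop:gap} and the implicit function theorem, each $u\in\cP_\ell$ lies on a locally unique $C^1$ curve of positive, radial, even solutions, parametrized by the half-period $s$. For $s$ close to $\ell$ they depend on $y$. By part \ref{part1}, their least period is $2s/j$, with $j$ a bounded integer. Letting $s\to\ell$ we see that $j=1$, and so they belong to $\cP_s$.

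\emph{Compactness.} Let $u_n\in\cP_{\ell_n}$ and $\ell_n\to\ell<\infty$. By Lemma \ref{lem:apriori} a subsequence converges, and by part \ref{part1} the limit either belongs to $\cP_\ell$ or equals $U$. In the second case $\partial_yu_n/\|\partial_yu_n\|_\infty$ converges to a nonzero solution of the equation linearized at $U$, which is odd and $2\ell$-periodic in $y$, and decays in $x$. Since the linearization at $U$ in $\R^N$ has a single negative eigenvalue, this solution is the corresponding eigenfunction times a multiple of $\sin(\pi y/\ell_0)$. It does not change sign on $\{0\}\times(0,\ell)$, and so $\ell=\ell_0$.

It follows that the cardinality of $\cP_\ell$ is finite and locally constant for $\ell\ne\ell_0$. Hence it is $0$ for $\ell<\ell_0$, and $1$ for $\ell>\ell_0$. It is $0$ also for $\ell=\ell_0$, since a solution could be continued to smaller periods. By compactness the curve tends to $U$ as $\ell\downarrow\ell_0$. We saw in the proof of Lemma \ref{lem:family} that it tends to $u_\infty$ as $\ell\to\infty$.
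\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{part3}]
Let $T>T_0$. On $\R^N\times(\R/T\Z)$ the line soliton has Morse index at least $3$. For $j\ge2$ the function $\partial_yW_{T/j}$ has at least four nodal domains, so $W_{T/j}$ has index at least $3$, by Courant's theorem. Hence only $W_T$ can have index one. In particular it is the least energy solution. By symmetrization and the strong maximum principle, $\partial_yW_T<0$ for $0<y<T/2$.

To compute the kernel we decompose in spherical harmonics in $x$. In degree one, the radial derivative of $W_T$ has a sign, so it spans the kernel. The operator is then positive in higher degrees. Among radial functions odd in $y$, the kernel is spanned by $\partial_yW_T$, for the same reason. Among radial functions even in $y$, it is trivial by Proposition \ref{prop:gap}.
\end{proof}

\section{Proof of Theorem \ref{thm:norm}}\label{sec:norm}

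Let $\psi>0$ solve \eqref{eq:norm}. It is bounded and decays in $x$, by elliptic regularity. The operator $-\Delta+\omega-\psi^\alpha$ has a positive null function, so it is nonnegative, and $\omega\ge0$. The case $\omega=0$ is excluded by the Liouville theorem for $-\Delta\psi=\psi^{1+\alpha}$ in $\R^{N+1}$ \cite{GS}. Thus $\psi(z)=\omega^{1/\alpha}w(\sqrt\omega\,z)$, where $w$ is a solution of \eqref{eq:main} of period $\sqrt\omega$. By Theorem \ref{thm:main}, up to translations, either $w=U$, or $w=W_T$ and $\sqrt\omega=jT$ for some integer $j\ge1$. In the first case $\rho=\|U\|_2\,\omega^{1/\alpha-N/4}$, which determines $\omega$. In the second case
\[
\rho=j^{\frac2\alpha-\frac N2}\,\varrho(T),\qquad\text{where}\qquad\varrho(T)^2:=T^{\frac4\alpha-N-1}\int_{\R^N\times(0,T)}W_T^2 .
\]
We have $\varrho(T_0^+)=\rho_{\mathrm{lin}}$ and $\varrho(+\infty)=+\infty$. So the first part of the theorem follows once we show that $\varrho'>0$.

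Let $u\in\cP_\ell$ correspond to $W_T$, and let $M=\|u\|_2^2$ and $B=\|u_y\|_2^2$. The derivative $\dot u$ with respect to $\ell$, at fixed $x$ and $y/\ell$, satisfies $\ell\,L\dot u=-2u_{yy}$. Therefore
\[
T\frac{d}{dT}\log\varrho^2=\frac4\alpha-N-\frac4M\langle L^{-1}u,u_{yy}\rangle .
\]
A direct computation gives $L(x\cdot\nabla_xu+\frac2\alpha u)=2u_{yy}-\frac2\alpha u$, that is, $L^{-1}u=\alpha L^{-1}u_{yy}-\frac\alpha2x\cdot\nabla_xu-u$. Hence
\[
\langle L^{-1}u,u_{yy}\rangle=\alpha\langle L^{-1}u_{yy},u_{yy}\rangle+\Big(1-\frac{\alpha N}{4}\Big)B .
\]
By Proposition \ref{prop:gap}, $|\langle L^{-1}u_{yy},u_{yy}\rangle|\le C$. Testing \eqref{eq:u} with $u$ gives $B\le CM$. Finally $M\ge c$, by Lemma \ref{lem:apriori} and the lower bound on $\ell$. Thus $T\frac{d}{dT}\log\varrho^2\ge\frac4\alpha-C>0$, after decreasing $\alpha_0$ if necessary.

Now let $\psi$ be a complex valued local minimizer on $S_\rho$, with multiplier $\omega$, and let $L_-=-\Delta+\omega-|\psi|^\alpha$. The second variation
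\[
\eta\mapsto\langle L_-\eta,\eta\rangle-\alpha\int|\psi|^{\alpha-2}(\operatorname{Re}\bar\psi\eta)^2
\]
is nonnegative on a real hyperplane. A negative direction $\eta$ of $L_-$ would make it negative definite on the plane $\mathbb C\eta$. So $L_-\ge0$. Since $L_-\psi=0$, the function $\psi$ is positive up to a phase shift, and it has Morse index one.

By Theorem \ref{thm:main}, $\psi$ is either a line soliton with $\sqrt\omega\le T_0$, and then $\rho\le\rho_{\mathrm{lin}}$, or the solution with $j=1$, and then $\rho>\rho_{\mathrm{lin}}$. For each $\rho$ there is exactly one such solution. A global minimizer exists by \cite{TTV}, so it coincides with this solution. \qed

\section{Proof of Theorem \ref{thm:jump}}\label{sec:jump}

We return to the variables of \eqref{eq:main}, and we set
\[
\theta=\frac{N\alpha}{2(2+\alpha)},\qquad\gamma=\frac4\alpha+2-N\in(1,5],\qquad\text{so that}\qquad1-\theta=\frac{\alpha\gamma}{2(2+\alpha)}.
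\]
With $P=\int_{\R^N}U^{2+\alpha}$, the Pohozaev identities read $\int|\nabla U|^2=\theta P$ and $\int U^2=(1-\theta)P$.

\begin{lemma}\label{lem:lambda}
As $N\to\infty$, uniformly in the range of Theorem \ref{thm:jump}, $\lambda_1\le(4+o(1))/\gamma$.
\end{lemma}
\begin{proof}
Let $\mathbb E$ denote the mean with respect to the probability measure $U^{2+\alpha}dx/P$, and let $X=U^\alpha$. Since $U$ minimizes the Sobolev quotient in $\R^N$, its second variation gives
\begin{equation}\label{eq:poinc}
\int U^2|\nabla v|^2\ge\alpha P\,\big(\mathbb Ev^2-(\mathbb Ev)^2\big).
\end{equation}
Write the first eigenfunction as $Uv$. By \eqref{eq:poinc} and the Cauchy--Schwarz inequality,
\[
\lambda_1\int U^2v^2=\alpha P\,\mathbb Ev^2-\int U^2|\nabla v|^2\le\alpha P(\mathbb Ev)^2\le\alpha\,\mathbb EX\int U^2v^2 .
\]
Next let $v=X^{\pm1}$. Testing the equation with $U^{1\pm2\alpha}$ gives $\int U^2|\nabla v|^2\le\frac{\alpha^2}{1-2\alpha}P\,\mathbb Ev^2$. By \eqref{eq:poinc}, the variance of $v/\mathbb Ev$ is $O(\alpha)$. By Chebyshev's inequality there is a point at which both $X/\mathbb EX$ and $X^{-1}/\mathbb EX^{-1}$ are $1+O(\sqrt\alpha)$. Hence $\mathbb EX\cdot\mathbb EX^{-1}\to1$. Since $\mathbb EX^{-1}=1-\theta$, we obtain $\lambda_1\le(1+o(1))\alpha/(1-\theta)$, which is the claim.
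\end{proof}

We now show that $U$ is not a least energy solution of period $T_0$. We endow $\R/2\pi\Z$ with the normalized measure. Let $h$ be the positive multiple of $1+\eps\cos s$ with $\int h^2=1$, and let $\tau=\int h'^2$. Expanding in $\eps$,
\[
\tau=\frac{\eps^2}{2}-\frac{\eps^4}{4}+O(\eps^6),\qquad\int h^2\log h^2=\eps^2-\frac{11}{16}\eps^4+O(\eps^6)=2\tau-\frac34\tau^2+O(\tau^3).
\]
On the other hand, $\frac52\log(1+\frac45\tau)=2\tau-\frac45\tau^2+O(\tau^3)$. We fix $\eps>0$ so small that $\frac52\log(1+\frac45\tau)<\int h^2\log h^2$. The map $\gamma\mapsto\frac\gamma2\log(1+4\tau/\gamma)$ is increasing. So, by Lemma \ref{lem:lambda}, for large $N$ we have
\begin{equation}\label{eq:ent}
\frac\gamma2\log(1+\lambda_1\tau)<\int h^2\log h^2 .
\end{equation}
Consider the $T_0$-periodic function
\[
w(x,y)=U\big(\sqrt{1+\lambda_1\tau}\;x\big)\,h\big(\sqrt{\lambda_1}\,y\big).
\]
By the Pohozaev identities, the ratio between the Sobolev quotients of $w$ and of $U$ is $(1+\lambda_1\tau)^{1-\theta}/\|h\|_{2+\alpha}^2$. By Jensen's inequality, its logarithm is at most
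\[
\frac{\alpha}{2+\alpha}\Big(\frac\gamma2\log(1+\lambda_1\tau)-\int h^2\log h^2\Big),
\]
which is negative by \eqref{eq:ent}.

By \cite[Theorem 1.1 and Lemma 2.4]{BW}, the periods for which $U$ is a least energy solution form an interval $(0,T_*]$. We have just proved that $T_*<T_0$.

Finally, take $T_n\downarrow T_*$ and least energy solutions of period $T_n$, radial in $x$ and even in $y$. They depend on $y$ and are bounded in $H^1$. Since $N\ge2$, radial functions embed compactly in $L^{2+\alpha}$. So, after rescaling $y$ to fix the period, a subsequence converges in $H^1$ to a least energy solution of period $T_*$. Suppose that this limit were $U$. Since $T_*<T_0$, the linearization at $U$ is invertible on radial functions: for the zero Fourier mode this is \cite{Kwong}, and for the others it follows from the definition of $T_0$. By the implicit function theorem, $U$ would be the only nearby radial solution, a contradiction. Hence the limit depends on $y$. \qed

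\end{document}
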